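\documentstyle[aps,prl,multicol]{revtex}

\title{Branched RNA structure formation: native-molten transitions
of every order in a solvable model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\draft

\begin{document}

\maketitle

\begin{abstract}
The melting of a designed RNA secondary structure is studied in the
G\=o-like model of Bundschuh and Hwa, who found a specific heat
exponent $\alpha=0$ for a hairpin. The partition function of an
arbitrary native structure is reduced exactly to a product over its
base pairs by a mapping to independent percolation. The order of the
native-molten transition is then shown to depend on the native fold.
For a Cayley tree, the free energy is infinitely differentiable and
the correlation length has an essential singularity, whose leading
form is computed exactly. Large hairpin loops produce instead a power
law, with an exactly known exponent $\alpha$ that can be tuned to any
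value below $1$. Stems that lengthen logarithmically towards the root
make the transition first order.
\end{abstract}

\begin{multicols}{2}
\narrowtext

An RNA molecule folds by pairing with itself. Its sequence favors one
``native'' pattern of base pairs, usually a branched arrangement of
helical stems. When this preference is weakened, the molecule need not
come apart. It can instead enter a ``molten'' phase, in which most
bases are still paired but exponentially many patterns
compete~\cite{dege68}. How sharply the native structure is lost is a
basic question in the statistical mechanics of heteropolymers.

The question has been studied for two native structures. Bundschuh and
Hwa~\cite{bund99} introduced a two-state model in the spirit of
G\=o~\cite{go83} and solved it for a long hairpin. They found a
continuous transition with specific heat exponent $\alpha=0$, in the
universality class of Poland and Scheraga~\cite{pola66}. Bundschuh and
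Bruinsma~\cite{bund08} took the native structure to be a Cayley tree.
They located a stability limit, at which the ordered solution of their
recursion becomes singular. Their numerical free energy showed no
anomaly there, and they fitted the correlation length to a power law
with $\nu\approx2.1$. The order of this transition remained
undetermined.

Here, we shall reduce the same model, for {\em any} native structure,
to a problem of independent percolation. We will use this solution to
prove that the native fold alone can produce (i)~a transition of
infinite order, for the Cayley tree of Ref.~\cite{bund08}, with a
correlation length that outgrows every power law; (ii)~a power-law
singularity with $\alpha$ arbitrarily close to $1$, for Cayley trees
with large hairpin loops; and (iii)~a first order transition, for trees
with slowly growing stems. If the pairs closing the hairpin loops are
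given their own energy, {\em every} value $\alpha<1$ occurs in (ii).
The molten phase is the same in all cases. The results are given in
Eqs.~(\ref{eq_product}), (\ref{eq_xi}), (\ref{eq_power}) and
(\ref{eq_jump}).

A secondary structure of $N$ bases is a set of disjoint, non-crossing
pairs. In the model of Ref.~\cite{bund99}, each pair has Boltzmann
weight $q>1$, and each pair of the native structure has an additional
weight $\widetilde q>1$. We keep $q$ fixed. Without the bias, the
partition function of $n$ bases is the sum over $j$ of
${n\choose 2j}q^j$ times the $j$-th Catalan
number~\cite{dege68,wate78}. This is the $n$-th moment of the
semicircle distribution on $[1-2\sqrt q,1+2\sqrt q]$. We write it as
$z^nw(n)$ with $z=1+2\sqrt q$, so that $w(n)$ decays as $n^{-\theta}$
with $\theta=3/2$. For an even number of bases,
\begin{equation}
K(m)\equiv w(2m)=\langle t^m\rangle ,
\end{equation}
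where $z^2t$ is the square of the semicircle variable and
$\langle\cdots\rangle$ is the average over it. The density of $t$ is
positive on $(0,1)$ and vanishes linearly in $k\equiv\sqrt{1-t}$ at
$t=1$. Hence $\langle k^{-2}\rangle$ is finite. Also, $K$ extends to a
decreasing convex function of real $m$, with $K(0)=1$ and
$K(m)\simeq{\rm const}\cdot m^{-3/2}$.

To include the bias, write $\widetilde q=1+(\widetilde q-1)$ for each
native pair and expand, as in Ref.~\cite{bund08}. Each term singles out
a set $A$ of native pairs, which we call ``locked''; the other native
pairs are ``open''. The locked pairs divide the remaining bases into
bubbles of sizes $n_b$, each of which folds without bias. Thus
\begin{equation}\label{eq_expand}
Z=z^N\sum_A x^{|A|}\prod_b w(n_b),\qquad
x\equiv\frac{q(\widetilde q-1)}{z^2}.
\end{equation}
Nothing changes if each native pair $e$ has its own weight $x_e>0$.

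The sum can be done from the hairpin loops outward. Let $Z_e(s)$ be the
sum (\ref{eq_expand}), without the factor $z^N$, for the bases enclosed
by $e$, but with the outermost bubble weighted by $s^{n_e}$ instead of
$w(n_e)$. Then $Z_e(s)/Z_e(1)$ generates a probability distribution for
$n_e$, whose mean we denote by ${\sf E}$. Define
\begin{equation}\label{eq_y}
y_e=x_e\,{\sf E}\,w(n_e),\qquad p_e=y_e/(1+y_e).
\end{equation}
If the native loop closed by $e$ has $u_e$ unpaired bases and inner
pairs $c$, each $c$ is either locked or open, so that
\begin{eqnarray*}
Z_e(s)&=&s^{u_e}\prod_c\left[y_cZ_c(1)+s^2Z_c(s)\right]\\
&=&s^{u_e}\prod_c(1+y_c)Z_c(1)
\left[p_c+(1-p_c)s^2\frac{Z_c(s)}{Z_c(1)}\right].
\end{eqnarray*}
By induction, $n_e$ is distributed as if every pair $c$ inside $e$ were
locked {\em independently} with probability $p_c$. The same step for
the exterior loop gives
\begin{equation}\label{eq_product}
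Z=z^N\;{\sf E}\,w(n_{\rm out})\;\prod_e(1+y_e).
\end{equation}
This holds for every native structure. Each $y_e$ depends only on the
part enclosed by $e$. The factor ${\sf E}\,w(n_{\rm out})$ lies between
${\rm const}\cdot N^{-3/2}$ and $1$, and so drops out of the free
energy per base. For a hairpin, a constant $p>0$ solves (\ref{eq_y}) if
$x\sum_mK(m)(1-p)^{m+1}=1$. The limit $p\to0$ returns the critical
point $\widetilde q_{\rm c}=(3\sqrt z-1)/(\sqrt z-1)$ of
Ref.~\cite{bund99}.

We now specialize to binary trees. A branch of generation $0$ is a stem
of $\ell_0$ pairs around a hairpin loop of $2u$ unpaired bases. A
branch of generation $n+1$ is a stem of $\ell_{n+1}$ pairs around two
branches of generation $n$. The pairs closing the hairpin loops have
weight $\eta x$, with $\eta=1$ unless stated otherwise. Let $2X_n$ be
the size of the bubble just inside a stem of generation $n$, and put
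\[
\phi_n(t)={\sf E}\,t^{X_n},\qquad
\kappa_n=\langle\phi_n\rangle={\sf E}\,K(X_n),
\]
so that $\phi_0=t^u$. Crossing one pair outward turns a generating
function $\phi$ into
\begin{equation}\label{eq_step}
\psi=\frac{y+t\phi}{1+y}=p+(1-p)\,t\phi,\qquad y=x\langle\phi\rangle .
\end{equation}
Crossing the whole stem turns $\phi_n$ into a function $\psi_n$, and
$\phi_{n+1}=\psi_n^2$. Since $t\phi\le1$, the map (\ref{eq_step}) is
increasing in $\phi$ and in $x$. All of $\phi_n$, $\psi_n$ and $p_e$
are therefore nondecreasing in each weight $x_e$.

We take the molecule to be the interior of a stem of generation $n$,
which contains $2^n$ hairpin loops. Let $P_n$ be the probability that a
stem of generation $n$ has at least one locked pair. By
(\ref{eq_product}), $2^{-n}\ln(Z/z^N)$ converges to
\begin{equation}\label{eq_F}
F(x)=-\sum_{n\ge0}2^{-n}\ln(1-P_n),
\end{equation}
which we refer to as the free energy. For $\eta=1$, the fraction $Q$ of
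native contacts is a smooth positive factor times $dF/d\ln x$. Below,
$C$ and $c$ denote positive constants that do not depend on $n$ and are
locally uniform in $x$.

One estimate describes the molten phase of all these trees. Since
$\psi_n\le P_n+\phi_n$, we have, for any $\sigma>2^{-3/2}$,
\begin{eqnarray}
\kappa_{n+1}&\le&P_n^2+2P_n\kappa_n+\langle\phi_n^2\rangle\nonumber\\
&\le&P_n^2+2P_n\kappa_n+\sigma\kappa_n+C_\sigma\kappa_n^2 .
\label{eq_molten}
\end{eqnarray}
For the second line, note that
$\langle\phi_n^2\rangle={\sf E}\,K(X+X')$ with two independent copies
of $X_n$. If $X+X'$ exceeds a suitable $m$, then
$K(X+X')\le\sigma K(\frac{X+X'}2)\le\frac\sigma2[K(X)+K(X')]$. The
opposite case has probability at most $[\kappa_n/K(m)]^2$.

We begin with Cayley trees, $\ell_n=1$, for which $P_n=p_n$. As
$p_n\le x\kappa_n$ for $n\ge1$, Eq.~(\ref{eq_molten}) provides a
threshold $\bar\kappa$ below which $\kappa_n$ is at least halved in
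every generation. If the threshold is ever crossed, we call the
molecule molten. Then $\kappa_n=2^{-3n/2+o(n)}$, the lower bound coming
from $X_n\le C2^n$. To see what happens otherwise, define for $n\ge1$
\[
\rho_n=\frac{\phi_n}{\kappa_n},\quad
a_n=\frac{\psi_n}{p_n}=1+\frac{t\rho_n}{x},\quad
v_n=\frac{p_n^2}{y_{n+1}}=\frac1{x\langle a_n^2\rangle}.
\]
The recursion becomes $\rho_{n+1}=a_n^2/\langle a_n^2\rangle$, or
$a_{n+1}=1+v_nt\,a_n^2$. At $t=1$ this reads
\begin{equation}\label{eq_quad}
1/p_{n+1}=1+v_n/p_n^2 .
\end{equation}
By (\ref{eq_product}), the ``pinching'' free energy
$\ln Z_{n+1}-2\ln Z_n$ of successive generations, used in
Ref.~\cite{bund08} to tell the phases apart, equals $\ln(z^4x/v_n)$. In
the molten phase it grows as $\frac32n\ln2$.

It is useful to compare Eq.~(\ref{eq_quad}) with earlier work before
solving it. If $v_n$ were constant, it would be the quadratic map of
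the hierarchical pinning model~\cite{derr92}, whose power law and
log-periodic amplitude are well understood~\cite{cost13}. Continuously
varying orders also occur for spins on a Cayley tree~\cite{mull74}, and
abrupt as well as infinite order transitions occur on hierarchical
networks~\cite{boet12}. In the RNA problem, however, $v_n$ is fed back
from the whole function $\rho_n(t)$, much like the mean fitness in
Kingman's model of selection~\cite{king78}. Our main task is to control
this feedback.

The feedback has a Lyapunov function,
\[
J[\rho]=\Big\langle 2\int_0^{\rho}\ln(1+t\rho'/x)\,d\rho'
-\rho\ln\rho\Big\rangle ,
\]
for the same reason as the concave-convex procedure of
Ref.~\cite{yuil03}. Its first term is convex in $\rho$, with derivative
$2\ln a_n=\ln\rho_{n+1}+{\rm const}$ at $\rho_n$. Since
$\langle\rho_n\rangle=1$, convexity and Pinsker's inequality give
\begin{eqnarray}
J[\rho_{n+1}]-J[\rho_n]&\ge&
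\langle\rho_n\ln(\rho_n/\rho_{n+1})\rangle\nonumber\\
&\ge&\textstyle\frac12\langle|\rho_{n+1}-\rho_n|\rangle^2 .
\label{eq_lyap}
\end{eqnarray}
Until the threshold is crossed, $\rho_n$ is an increasing function of
$t$ bounded by $1/\bar\kappa$, and $J$ is bounded. If it is never
crossed, the right side of (\ref{eq_lyap}) tends to zero. By Helly's
theorem, every subsequence of $\rho_n$ then has a further subsequence
converging almost everywhere to a fixed point, $a=1+vta^2$. Real roots
require $v\le1/4$. The larger root decreases with $t$ and is excluded
because $a$ increases. Thus $a={\cal C}(vt)$ with
${\cal C}(s)=2/(1+\sqrt{1-4s})$, and $v$ satisfies
\begin{equation}\label{eq_R}
xR(v)=1,\qquad R(v)\equiv v\langle{\cal C}(vt)^2\rangle .
\end{equation}
As $R$ is increasing, there is a unique solution $v(x)$ for
\begin{equation}
x\ge x_*\equiv1/R(1/4)=\langle(1+k)^{-2}\rangle^{-1},
\end{equation}
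and none otherwise. This $x_*$ is the stability limit of
Ref.~\cite{bund08}.

A molecule that is not molten therefore has $x\ge x_*$ and
$v_n\to v(x)$. The maps (\ref{eq_quad}) are increasing and converge, so
for large $n$ they can carry $1/p_n$ across any point that is not a
fixed point of their limit in one direction only. Hence $p_n$
converges to one of
\[
p_\pm=\textstyle\frac12\left(1\pm\sqrt{1-4v}\right).
\]
We call the molecule native if the limit exceeds $1/2$, and critical if
it is $p_-$.

Next we need to know how errors propagate. Let $x$ and $\phi$ in
(\ref{eq_step}) be multiplied by $e^h$ and $e^{\chi(t)}$, where $h$ and
$\chi$ may be complex and $r=|h|+\sup|\chi|$ is small. Then $\ln y$
changes by $\zeta=h+\langle\phi\chi\rangle/\langle\phi\rangle+O(r^2)$,
and $\ln\psi$ changes by
\begin{equation}\label{eq_lin}
(\beta-p)\,\zeta+(1-\beta)\,\chi+O(r^2),\qquad
\beta=\frac{y}{y+t\phi}.
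\end{equation}
Both coefficients are nonnegative, and their sum is $1-p$. The largest
change $r_n$ of $\ln\psi_n$ thus obeys $r_n\le(1-p_n)r+Cr^2$ with
$r=|h|+2r_{n-1}$. Suppose that, for some $b\ne1$,
\begin{equation}\label{eq_growth}
\prod_{i=j+1}^m2(1-p_i)\le Cb^{m-j}\qquad(j\le m\le n).
\end{equation}
Induction then gives
\begin{equation}\label{eq_sens}
r_m\le C(|h|+r_0)\max(1,b^m)\qquad(m\le n),
\end{equation}
provided the right side is small at $m=n$. For $b>1$ the quadratic
terms contribute only a bounded factor $\prod_m(1+Cr_m)$, and for $b<1$
they are absorbed by increasing $b$ slightly. In the native phase
(\ref{eq_growth}) holds with $b<1$ for all $n$. This phase is therefore
stable against small changes of $x$ and $\psi_0$, and $F$ is analytic
in it.

The molten phase is stable as well, but its analyticity needs a
separate argument. Let $n_0$ be the first generation with
$\kappa_{n_0+1}<\bar\kappa$, where we may take $\bar\kappa$ as small as
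we like. Assume (\ref{eq_growth}) up to $n_0$ with $b>1$, and let
$|h|\le cb^{-n_0}$. Iterating
\begin{equation}\label{eq_oneminus}
1-\psi_n=(1-p_n)\left[1-t+t(1+\psi_{n-1})(1-\psi_{n-1})\right]
\end{equation}
writes $1-\psi_{n_0}$ as a sum of nonnegative products. By
(\ref{eq_sens}), it changes by at most a small relative amount
$\epsilon$, uniformly in $t$. The perturbed function $\psi$ thus
satisfies
\begin{equation}\label{eq_stolz}
|1-\psi|\le B(1-|\psi|),\qquad|\psi|\le\widehat\psi,
\end{equation}
where $B=2$ and $\widehat\psi=\epsilon+(1-\epsilon)\psi_{n_0}$ is a
probability generating function. The first inequality is inherited by
products, because $|1-\psi\psi'|\le|1-\psi|+|\psi||1-\psi'|$; hence it
holds for $t\psi^2$. Put
$\widehat p=8|x|\langle\widehat\psi^2\rangle$, which is at least
$4|p|$. While $B\le4$, the next function $t\psi^2+p(1-t\psi^2)$ has
modulus at most $\widehat p+(1-\widehat p)t|\psi|^2$. It therefore
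satisfies (\ref{eq_stolz}) with $\widehat\psi$ replaced by
$\widehat p+(1-\widehat p)t\widehat\psi^2$ and $B$ by
$B(1+\widehat p)/(1-\widehat p)$. Equation~(\ref{eq_molten}) applies to
these majorants, so $\widehat p$ is halved in each generation and $B$
never reaches $4$. We conclude that every $\ln(1+y_n)$ is analytic and
bounded by $C$ in the disk
\begin{equation}\label{eq_disk}
|h|\le c\,b^{-\min(n,n_0)} .
\end{equation}
Taking $b=2$ shows that $F$ is analytic in the molten phase.

The phase diagram now follows. The molten values of $x$ form an open
set containing all $x<x_*$. The native values form an open set
containing all large $x$, because $y_{n+1}\ge xp_n^2$. Some value must
then be critical. There is only one, since $p_n$ is nondecreasing in
$x$ whereas $p_-$ is strictly decreasing. Every Cayley tree thus has a
single transition, at some $x_{\rm c}\ge x_*$.

Suppose first that $x_{\rm c}=x_*$. This is the case for the tree of
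Ref.~\cite{bund08}, which has $u=0$. Its recursion starts from the
largest possible function, $\psi_{-1}=1$. So $\psi_n$ decreases with
$n$, and for $x\ge x_*$ it stays above the fixed point
$p_+{\cal C}(vt)$.

Fix a small $\epsilon>0$. We claim that for all $x$ near $x_*$, at most
$C_\epsilon$ generations before $n_0$ have $1/p_n\ge2+\epsilon$. [If
the molecule is not molten, $n_0=\infty$.] Call a generation bad if
$v_n<1/4-\epsilon'$, with $\epsilon'$ to be chosen. For $x$ close
enough to $x_*$, a bad generation has
$\langle|\rho_{n+1}-\rho_n|\rangle\ge c$; otherwise Helly's theorem
would give a fixed point at $x_*$ with $v<1/4$. By (\ref{eq_lyap}), the
number of bad generations is bounded. In any other generation with
$1/p_n\ge2+\epsilon$, Eq.~(\ref{eq_quad}) increases $1/p_n$ by at least
$\epsilon^2/4-\epsilon'/p_n^2$. Since $1/p_n$ is bounded before $n_0$,
this exceeds $\epsilon^2/8$ for small $\epsilon'$. It can then happen
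only a bounded number of times between bad generations, which proves
the claim.

Consequently (\ref{eq_growth}) holds up to $n_0$ with $b=1+\epsilon$,
uniformly near $x_*$. By (\ref{eq_disk}) and Cauchy's estimate, the
$j$-th derivative of the $n$-th term of (\ref{eq_F}) is at most
$C_j2^{-n}(1+\epsilon)^{jn}$. For any $j$ this is summable once
$\epsilon$ is small. Hence $F$ is {\em infinitely differentiable} at
$x_*$, although the pinching free energy is bounded for $x\ge x_*$ and
diverges for $x<x_*$. This explains why no anomaly was seen in
Ref.~\cite{bund08}.

The correlation length of this tree can also be computed. Let $u=0$ and
$\delta=1/x-1/x_*\ge0$. Fix any $\bar p\in(0,1/2)$, and let $n_\xi$ be
the first generation with $p_n<\bar p$. The ordered regions then have
size $\xi=2^{n_\xi}$. As in intermittency~\cite{pome80}, $n_\xi$ is the
time needed to pass a fixed point that has just disappeared, but here
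the recursion has a memory of all earlier generations.

To sum this memory, let $\Psi_p=p\,{\cal C}(p(1-p)t)$ be the smaller
root of $\psi=p+(1-p)t\psi^2$. It is increasing and Lipschitz in $p$,
uniformly in $t$, and $\Psi_{1/2}=1/(1+k)$. Since
$\psi_{n-1}\ge\psi_n$, we have $\psi_n\ge\Psi_{p_n}$. Subtracting the
two quadratic relations gives
$\psi_{n-1}-\psi_n=(1-\mu_n)(\psi_{n-1}-\Psi_{p_n})$ with
$\mu_n=(1-p_n)t(\psi_{n-1}+\Psi_{p_n})$. This leads to the identity
\begin{eqnarray}
\Gamma_n&\equiv&y_n\left[1/x-R(p_n(1-p_n))\right]\nonumber\\
&=&\langle\psi_{n-1}^2-\Psi_{p_n}^2\rangle
=\langle\omega_n(\psi_{n-1}-\psi_n)\rangle ,\label{eq_Gamma}
\end{eqnarray}
where $\omega_n=(\psi_{n-1}+\Psi_{p_n})/(1-\mu_n)$. From
$\psi_{n-1}\le1$ and $(1-p)t\Psi_p\le p$ we get
$1-\mu_n\ge(1-p_n)k^2$. Thus $\omega_n\le C/k^2$, which is integrable.
Put $d_n=p_n-1/2$ and
\begin{equation}
D=R'(1/4)=\Big\langle\frac4{k(1+k)^2}\Big\rangle .
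\end{equation}
For $p_n\ge\bar p$, $\Gamma_n$ is comparable to $\delta+d_n^2$, and it
is asymptotic to $\delta+Dd_n^2$ when both are small. The deviation
$e_n=\psi_n-\Psi_{1/2}$ obeys
\begin{equation}\label{eq_e}
e_n=\textstyle\frac t2(\psi_{n-1}+\Psi_{1/2})\,e_{n-1}
+d_n(1-t\psi_{n-1}^2).
\end{equation}

At $x=x_*$ we have $d_n>0$ and $0\le e_n\le k$, so (\ref{eq_e}) gives
$e_n\le(1-k/2)e_{n-1}+2kd_n$. Hence $e_{2n}\le2/n+4d_n$. Summing
(\ref{eq_Gamma}) from $2n+1$ to $4n$ yields
$nd_{4n}^2\le C(1/n+d_n)$, which forces $nd_n$ to stay bounded. By
monotonicity in $x$, it follows for all $x\le x_*$ that
\begin{equation}\label{eq_apriori}
d_n\le C/n,\qquad-C\max(-d_n,0)\le e_n\le C/n .
\end{equation}

Now let $\delta\to0$ with $\tau=n\sqrt\delta$. The middle expression in
(\ref{eq_Gamma}) shows that
$0\le d_n-d_{n+1}\le y_n-y_{n+1}\le x\Gamma_n$. From a fixed large
generation until $n_\xi$, the angle $\arctan(d_n/\sqrt\delta)$
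therefore moves by at most $C\sqrt\delta$ per step, and its initial
value tends to $\pi/2$. Along subsequences, $d_n/\sqrt\delta$ thus
converges to a function $\Phi(\tau)$ with $\Phi(0^+)=+\infty$. By
(\ref{eq_apriori}), $\Phi$ is finite and continuous for $\tau>0$ until
it reaches $-\infty$. On compact parts of this range,
(\ref{eq_apriori}) gives $e_n=O(\sqrt\delta)$ uniformly in $t$. For
fixed $t<1$, Eq.~(\ref{eq_e}) is a contraction with factor
$1-k+o(1)$, so that $e_n/\sqrt\delta\to2\Phi/(1+k)$ and
$\omega_n\to2/[k(1+k)]$. The increments $\psi_{n-1}-\psi_n$ are
nonnegative. We may therefore sum (\ref{eq_Gamma}) and use dominated
convergence, with the result
\[
\int_{\tau_1}^{\tau_2}(1+D\Phi^2)\,d\tau
=D\,[\Phi(\tau_1)-\Phi(\tau_2)].
\]
The solution $\Phi=D^{-1/2}\cot(\tau/\sqrt D)$ reaches $-\infty$ at
$\tau=\pi\sqrt D$.

The remaining generations are negligible. By (\ref{eq_Gamma}) and
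(\ref{eq_apriori}), at most $C/d$ of them have $d\le-d_n\le2d$, for any
$d\ge\sqrt\delta$. Doubling $d$ repeatedly shows that $\bar p$ is
reached within $C/(M\sqrt\delta)$ generations after
$d_n=-M\sqrt\delta$, and $M$ can be taken arbitrarily large. Hence
$n_\xi\sqrt\delta\to\pi\sqrt D$, or
\begin{equation}\label{eq_xi}
\ln\xi\simeq\frac{\pi\,x_*\sqrt D\,\ln2}{\sqrt{x_*-x}}
\qquad(x\uparrow x_*).
\end{equation}
The same law holds if $n_\xi$ is defined by the pinching free energy
first exceeding a large fixed value. Indeed, that free energy is
bounded while $p_n\ge\bar p$. If it stays bounded once $p_n$ is small,
(\ref{eq_quad}) makes $p_n$ decay doubly exponentially, and
$p_n\ge c2^{-3n/2}$ allows this for only $O(\ln n)$ generations. The
fitted $\nu$ of Ref.~\cite{bund08} is thus an effective exponent.

We turn to the other possibility, $x_{\rm c}>x_*$. Write
$v=v(x_{\rm c})<1/4$ and $p=p_-<1/2$, let $a_*={\cal C}(vt)$ and
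$\rho_*=a_*^2/\langle a_*^2\rangle$ be the fixed point, and put
$\Lambda=2(1-p)>1$. We first show that the feedback dies out
exponentially. The operator $\Pi g=g-\rho_*\langle g\rangle$ is an
orthogonal projection for the norm
$\|g\|^2=\langle|g|^2/\rho_*\rangle$, and it annihilates $a_*^2$.
Therefore
\begin{equation}\label{eq_diff}
\rho_{n+1}-\rho_*=\Pi\Big[v_nt\,(a_n+a_*)
\Big(\rho_n-\frac x{x_{\rm c}}\rho_*\Big)\Big].
\end{equation}
Take $x=x_{\rm c}$ and fix $\bar\psi$ between $p/(1-p)$ and $1$. Since
$(1-p)(1+\bar\psi)>1$, Eq.~(\ref{eq_oneminus}) gives
$1-\psi_n\ge\min[1-\bar\psi,\lambda(1-\psi_{n-1})]$ for large $n$, with
some $\lambda>1$. Thus $\psi_n\le\bar\psi$ except on an interval
$1-t\le C\lambda^{-n}$. Outside this interval, the multiplier
$v_nt(a_n+a_*)$ is at most $(1-p)\bar\psi+p+o(1)<1$. Inside it,
everything is bounded. It follows that $\|\rho_n-\rho_*\|$, and with it
$v_n-v$, is $O(\sigma^n)$ for some $\sigma<1$.

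The limit of the map (\ref{eq_quad}) has slope $\Lambda>1$ at $1/p$.
Iterating backward shows that $p_n-p=O(\sigma^n)$ as well, so
(\ref{eq_growth}) holds with $b=\Lambda$. Now let
$x=x_{\rm c}+s\Lambda^{-n}$, with $s$ complex and $|s|<s_0$. By
(\ref{eq_sens}), the first $n$ generations differ from the critical
ones by relative amounts $O(s_0)$. For small $s_0$ the argument above
applies again, with an extra source $O(\Lambda^{-n})$ in
(\ref{eq_diff}). After increasing $\sigma<1$, we obtain
\begin{equation}\label{eq_v}
\|\rho_n-\rho_*\|+|v_n-v|\le C\sigma^n\qquad(|s|<s_0).
\end{equation}

Regard $1/p_n$ as a bounded analytic function $A_n(s)$. Then
$A_{n+1}(s)=T(A_n(s/\Lambda))+O(\sigma^n)$ with $T(a)=1+va^2$. The
$i$-th Taylor coefficient of $A_n$ is multiplied in each step by
$\Lambda^{1-i}+O(\sigma^n)$ and receives a source from the lower ones.
For $i=1$ it changes by $O(\sigma^n)$, and for $i\ge2$ the recursion is
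a contraction. All coefficients converge, so $A_n\to A$ with
$A(\Lambda s)=T(A(s))$ and $A(0)=1/p$.

Moreover $A'(0)<0$. It cannot be positive, by monotonicity, and if it
vanished, $dp_n/dx$ at $x_{\rm c}$ would be $O(\sigma^n\Lambda^n)$. To
exclude this, choose $t_0<1$ such that $t>t_0$ carries weight at most
$\epsilon$ under every $\rho_n$. Let $\chi_n$ be the minimum of
$\partial\ln\psi_n/\partial\ln x$ over $t\le t_0$, so that $\chi_0>0$.
Equation~(\ref{eq_lin}) gives
$d\ln y_n/d\ln x\ge2(1-\epsilon)\chi_{n-1}$ and
$\chi_n\ge2(1-p_n)(1-\epsilon)\chi_{n-1}$. Hence
$dp_n/dx\ge c(1-\epsilon)^n\Lambda^n$, a contradiction for
$1-\epsilon>\sigma$.

The regular part of $F$ is carried by the functions
\[
L_n=\sum_{j<n}2^{-j}\ln(1+y_j)+2^{-n}\ln(y_n/v),
\]
which satisfy $L_{j+1}-L_j=2^{-j-1}\ln(v/v_j)$. Define $\gamma$ by
$\Lambda^\gamma=2$, and let $I=\lfloor\gamma\rfloor$. By (\ref{eq_v}),
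the $i$-th Taylor coefficient of $L_{j+1}-L_j$ at $x_{\rm c}$ is
$O(\sigma^j2^{-j}\Lambda^{ij})$, which is summable over $j$ for
$i\le I$. These sums, added to the coefficients of $L_1$, define a
polynomial $F_{\rm reg}$ of degree at most $I$. For $|s|\le s_0/2$, the
terms $j<n$ leave Taylor remainders
$O(\sigma^j2^{-j}\Lambda^{(j-n)(I+1)})$, and the terms $j\ge n$
contribute $O(\sigma^n2^{-n})$ to $F_{\rm reg}$. Since
$\Lambda^{I+1}>2$, we find $L_n=F_{\rm reg}+o(2^{-n})$.

The singular part is contained in
\[
2^n(F-L_n)=\ln(v/y_n)+\sum_{j\ge0}2^{-j}\ln(1+y_{n+j}).
\]
Take $s$ real and $j$ fixed. Then $a_{n+j}$ is bounded, because
$v_m\le1/x$, and (\ref{eq_diff}) and (\ref{eq_v}) give $v_{n+j}\to v$.
So $1/p_{n+j}$ tends to the iterate $T^j(A(s))$. As $0\le y_{n+j}\le x$,
we may pass to the limit term by term, uniformly in $s$. The sum then
telescopes to $G(A(s))$, where
\[
G(a)=\lim_{j\to\infty}2^{-j}\ln[v\,T^j(a)] .
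\]
For $1<a\le1/p$ the iterates are bounded and $G=0$. For $a>1/p$ they
diverge, and $vT(a)>(va)^2$ shows that $G>0$. Finally,
$G(A(\Lambda s))=2G(A(s))$. Choosing $n$ such that $|s|$ is small but
bounded away from zero, we arrive at
\begin{eqnarray}
F-F_{\rm reg}&=&|x-x_{\rm c}|^{2-\alpha}
\left[\Theta(x_{\rm c}-x)\,\Omega+o(1)\right],\nonumber\\
\alpha&=&2-\frac{\ln2}{\ln\left(1+\sqrt{1-4v(x_{\rm c})}\right)} .
\label{eq_power}
\end{eqnarray}
Here $\Theta$ is the step function, and $\Omega$ is a continuous,
{\em strictly positive} function of $\ln|x-x_{\rm c}|$ with period
$\ln\Lambda$.

As $x_{\rm c}$ runs from $x_*$ to infinity, $v$ falls from $1/4$ to $0$
and $\alpha$ rises from $-\infty$ to $1$. This whole range is realized.
Fix any $x>x_*$. For large $u$ and $\eta=1$, $\kappa_0=K(u)$ is below
the threshold and the molecule is molten. So in the unmodified
two-state model $x_{\rm c}\to\infty$ and $\alpha\to1$ as $u\to\infty$;
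in particular, the specific heat is unbounded for large hairpin loops.
For the same $x$ and $u$, the limit $\eta\to\infty$ gives $\psi_0\to1$,
the starting point of the tree with $u=0$, which is native. Both phases
are open in $\eta$, so some $\eta>1$ makes the chosen $x$ critical.

The exponent $\alpha$ approaches $1$ when the critical value of $p_n$
is small. This suggests that a first order transition will occur if
$p_n$ can be driven to zero while the molecule remains critical. We
achieve this by strengthening the higher generations slowly, an idea
used by Dyson for the hierarchical Ising model~\cite{dyso71}. Take
$\eta=1$, $x\ge2$, a large $u$, and
\begin{equation}
\ell_n=5+\lfloor5\log_2(n+1)\rfloor .
\end{equation}
The mean stem length remains finite.

Number the pairs of a stem outward. Then $y_{i+1}\ge xp_i$. The
probability that pair $i$ is the outermost locked one therefore at
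least doubles with $i$, and the last pair is locked with probability at
least $P_n/2$. For a stem of $\ell$ pairs around an empty loop, let
$H(\ell)=\prod_i(1+y_i)$. There the same inequality gives
$x\le1+y_i\le1+x$. Sorting the states of a general stem by its
innermost locked pair, we have
\[
\frac{P_n}{1-P_n}=x\sum_{i=0}^{\ell_n-1}
{\sf E}\,K(X_n+i)\,H(\ell_n-1-i).
\]
This lies between $U_n\kappa_n$ and $2U_n\kappa_n$, where
$U_n=xH(\ell_n-1)$ is between $2^{\ell_n}$ and $(1+x)^{\ell_n}$. Put
$g_n=U_n^2\kappa_n$. Equation~(\ref{eq_molten}) and
$\kappa_{n+1}\ge P_n^2/4$ yield
\begin{equation}\label{eq_g}
\textstyle\frac1{16}\min(g_n\kappa_n,1)\le\kappa_{n+1}
\le(0.4+Cg_n)\,\kappa_n .
\end{equation}

If $g_n>32$ for some $n$, then $g_n$ at least doubles in each
generation until $U_n\kappa_n\ge1$, and afterwards $\kappa_n\ge1/16$.
The molecule is native. If $g_n$ is ever sufficiently small, $\kappa_n$
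is halved in all later generations, because
$U_{n+j}/U_n\le(1+x)^{\ell_j}$ grows only as a power of $j$. The
molecule is molten. Both conditions are open in $x$. The first holds
for large $x$, and the second at $x=2$ since $u$ is large. Hence there
is an $x_{\rm c}>2$ at which $c\le g_n\le32$ for all $n$. At this point
\begin{equation}\label{eq_crit}
c\,\kappa_n\le P_n^2,\qquad P_n\le64/U_n=O(n^{-5}),
\end{equation}
and $1/\kappa_n$ grows at most as a power of $n$.

We now exhibit two coexisting states at $x_{\rm c}$. The first is the
Boltzmann ensemble (\ref{eq_expand}) of a molecule of generation $n$.
The second omits the factor $w(n_{\rm out})$, so that its outer bubble
is exactly the percolation cluster. Their partition functions differ by
the factor $\kappa_n$, and both have the free energy $F$. In the second
ensemble, a given stem of generation $m$ contains on average at most
$\ell_m\sum_{j\ge m}P_j$ locked pairs. This is below $1/4$ for large
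$m$.

In the first ensemble, condition on the innermost locked pair of a stem
of generation $j+1$, and let $i<\ell_{j+1}$ open pairs lie inside it.
[For $j+1=n$, take $i=0$ and no condition.] The interior is then
weighted by $K(X_{j+1}+i)$. A given daughter stem is entirely open with
probability at most
\[
\frac{\langle\phi_j\psi_j\rangle}{K(i)P_j^2/4}\le
C\ell_{j+1}^{3/2}\Big(P_j+\frac{\langle\phi_j^2\rangle}{\kappa_j}\Big),
\]
by (\ref{eq_crit}). For any $M$ we have
$\langle\phi_j^2\rangle\le K(M)+\kappa_j\,{\rm Prob}(X_j<M)$. Choose
$M=2^{d-1}$ with $d=\lfloor j/2\rfloor$. Then $K(M)/\kappa_j$ is
exponentially small in $j$. If $X_j<M$, more than half of the $2^d$
stems of generation $j-d$ fail to lie entirely in the cluster. By
Markov's inequality this has probability at most
$2\sum_{l\ge j-d}P_l=O(j^{-4})$. The bound displayed above is therefore
summable over $j$. Summing it along the ancestors of a stem of
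generation $m$, we find that this stem contains a locked pair with
probability above $3/4$, for large $m$ and all $n>m$.

For any pair $e$, the locking probabilities in the two ensembles differ
by $\partial\ln\kappa_n/\partial\ln x_e\ge0$. The $2^{n-m}$ stems of
generation $m$ alone thus make the mean numbers of locked pairs differ
by at least $2^{n-m-1}$. These numbers, divided by $2^n$, are the
slopes of two convex functions of $\ln x$ that both converge to $F$.
Hence
\begin{equation}\label{eq_jump}
\left.\frac{dF}{d\ln x}\right|_{x_{\rm c}^+}
-\left.\frac{dF}{d\ln x}\right|_{x_{\rm c}^-}\ge2^{-m-1}>0 ,
\end{equation}
and the fraction $Q$ of native contacts {\em jumps} at $x_{\rm c}$. The
values of $x$ with $c\le g_n\le32$ for all $n$ form an interval, by
monotonicity, and a convex function cannot have a kink at every point
of an interval of positive length. So $x_{\rm c}$ is unique. In the
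Poland-Scheraga class, such a jump requires $\theta>2$; here it occurs
with $\theta=3/2$.

In conclusion, the G\=o-like model of RNA reduces to independent
percolation for every native structure, and the exponent $\alpha=0$ of
the hairpin is one case among many. The geometry of the fold can make
the native-molten transition infinitely smooth or discontinuous, and
with one additional loop energy it yields every exponent in between.
For the smooth case, we have not decided whether the Taylor series of
$F$ at $x_*$ converges. We have also left out sequence heterogeneity
among the non-native pairs, as well as excluded volume, which already
modifies the transition of the hairpin~\cite{schw09}.
Equation~(\ref{eq_product}) does apply to irregular folds and to
heterogeneous native energies, and it offers a starting point for
finding the critical behavior of a typical, randomly branched native
structure.

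\end{multicols}

\end{document}
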